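\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\BH}{\mathrm{BH}}
\newcommand{\Ent}{\mathbf H}

\begin{document}

\title[Almost linear BH inequalities on Hamming schemes]{Almost Linear Support-Sensitive Bohnenblust--Hille Inequalities on Hamming Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the optimal Bohnenblust--Hille constant for functions of interaction order at most $d$ on the $q$-ary Hamming scheme lies between $\frac12q^{1-1/(2d)}$ and $Cq\,d\log^3(2d)$, with $C$ universal. In the best earlier estimate the power of $d$ was $5/2$ for $q=2$ and grew logarithmically with $q$. The upper bound comes from an inequality for Hoeffding components whose constant does not depend on the underlying probability space. The proof combines random restrictions with a gradient estimate and a reverse H\"older inequality obtained by stochastic localization. An application to learning is included. Whether the constants are bounded in $d$ remains open.
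\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction, preliminaries and main results}

Coefficient inequalities that do not depend on the number of variables connect Fourier analysis with local Banach space theory and learning theory. The model is the Bohnenblust--Hille inequality \cite{BH}, which bounds a suitable $\ell_p$-norm of the coefficients of a polynomial by its supremum norm. In applications, such as the learning of low-degree functions \cite{EI}, the growth of the constant is decisive. On the Hamming scheme this constant depends on the interaction order and on the size of the alphabet. We study both dependences.

\subsection{Fourier analysis on the Hamming scheme}
Let $C_q$ be the group of $q$-th roots of unity. Every $f\colon C_q^N\to\mathbb C$ has an expansion $f(x)=\sum_\alpha\widehat f(\alpha)x^\alpha$, where $\alpha\in\{0,\dots,q-1\}^N$. The space $\mathcal B_{\le d}(C_q^N)$ consists of those $f$ for which $\widehat f(\alpha)=0$ whenever $\alpha$ has more than $d$ nonzero entries. For real $k\ge1$ put $p_k=2k/(k+1)$. We denote by $\BH(d,q)$ the least constant such that, for all $N$,
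\[
\|\widehat f\|_{p_d}\le \BH(d,q)\,\|f\|_\infty,\qquad f\in\mathcal B_{\le d}(C_q^N).
\]

More generally, let $\Omega$ be a finite probability space and let $E_i$ be averaging over the $i$-th coordinate of $\Omega^N$. The Hoeffding components of $f\colon\Omega^N\to\mathbb C$ are
\[
f_T=\prod_{i\in T}(\mathrm{Id}-E_i)\prod_{i\notin T}E_i\,f,\qquad T\subset[N].
\]
We say that $f$ has order at most $d$ if $f_T=0$ for $|T|>d$. On $C_q^N$ this means $f\in\mathcal B_{\le d}(C_q^N)$.

\subsection*{Earlier estimates}
Defant, Galicer, Mansilla, Masty{\l}o and Muro \cite[Theorem~2.13]{DGMMM} proved that $\BH(d,q)\le(C\sqrt q\log q)^d$ and that the exponent $p_d$ is optimal. Subexponential bounds are due to Defant, Masty{\l}o and P\'erez \cite{DMP} for $q=2$, and to Pellegrino and Raposo \cite{PR} in general. Pellegrino and Teixeira \cite{PT} obtained polynomial growth on the polydisc. Their method led to polynomial bounds on the Boolean cube, by Ivanisvili \cite{Iv} and by Slote, Tseng and Volberg \cite{STV}, and on $C_q^N$, by Slote and Volberg \cite{SV}. The best estimate known to us is that of Barbosa, N\'u\~nez-Alarc\'on, Pellegrino and Raposo \cite[Theorem~A]{BNPR}:
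\[
\BH(d,q)\le C(q)\,d^{\beta_q}(1+\log d)^{K(q)},\qquad
\beta_2=\frac52,\quad \beta_q=\frac32+\frac{q\log(q-1)}{2(q-2)}\quad(q\ge3).
\]

\subsection*{Main results}
We replace $\beta_q$ by $1$ for every $q$, and we find the best power of $q$ that is valid for all $d$.

\begin{theorem}\label{main}
There is a universal constant $C$ such that, for all $q\ge2$ and $d\ge1$,
\[
\tfrac12\,q^{1-\frac1{2d}}\le \BH(d,q)\le C\,q\,d\log^3(2d).
\]
\end{theorem}

The upper bound follows from a statement in which the alphabet plays no role.

\begin{theorem}\label{hoeffding}
There is a universal constant $C$ such that, for every finite probability space $\Omega$, all $N,d\ge1$ and every $f\colon\Omega^N\to\mathbb C$ of order at most $d$,
\[
\Big\|\Big(\sum_T|f_T|^{p_d}\Big)^{1/p_d}\Big\|_{L_2(\Omega^N)}\le C\,d\log^3(2d)\,\|f\|_\infty .
\]
\end{theorem}

The natural final statement would be $\BH(d,q)\asymp q^{1-1/(2d)}$, with no growth in $d$. We neither prove nor disprove it; see Remark~\ref{open}.

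Most of the work takes place on the Boolean cube. In Section~\ref{descent} we pass from level $d$ to bounded levels by random restrictions, at a cost of order $d$. The square sum over levels and the random colourings come from \cite{PT}, and colourings with many blocks were used in \cite{STV,BNPR}. Unlike those works, we keep track of the density of the restriction, so that the lowest level is controlled by an average of the gradient.

In Section~\ref{small} we show that the sum of the $p$-th powers of the partial derivatives is of order $d$ for each $p>1$. The critical exponent corresponds to $p=1$, where this estimate breaks down. We bridge the gap by treating very small coefficients separately, with a reverse H\"older inequality that has no loss in the degree. Section~\ref{hamming} transfers the result to arbitrary alphabets.

\subsection*{Notation on the Boolean cube}
The letter $C$ denotes universal constants. Functions on $\{-1,1\}^N$ are real and are identified with their multi-affine extensions $f=\sum_S\widehat f(S)\chi_S$. We write $|\nabla f|_p=(\sum_i|\partial_if|^p)^{1/p}$. Given $d\ge2$, we call $f$ \emph{admissible} if $\deg f\le d$ and $\|f\|_\infty\le1$.

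The random restriction $f^{(t)}$ of density $t$ is obtained by leaving each variable free with probability $t$, independently, and giving uniform random signs to the others. Densities multiply under successive restrictions, and admissibility is preserved. For $0\le\theta\le1$ put
\begin{gather*}
\frac1{p(k,\theta)}=\frac12+\frac\theta{2k},\qquad
A_k^\theta(f)=\big\|(\widehat f(T))_{|T|=k}\big\|_{p(k,\theta)},\\
W^\theta_{u,v}(f)=\Big(\sum_{u\le k\le v}A_k^\theta(f)^2\Big)^{1/2}.
\end{gather*}
Thus $p(k,1)=p_k$. We use the hypercontractive inequality \cite[Chapters~9--10]{OD}
\begin{equation}\label{hyper}
\sum_S(p-1)^{|S|}\widehat g(S)^2\le\|g\|_p^2,\qquad 1<p\le2.
\end{equation}
For $\deg g\le k$ it gives $\|g\|_r\le(r-1)^{k/2}\|g\|_2$ when $r\ge2$, and $\|g\|_2\le3^k\|g\|_1$. The last bound also holds for polynomials in a Gaussian vector. We also use Minkowski's inequality in the form
\begin{equation}\label{mink}
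\sum_m\|y_m\|_p^2\le\Big\|\Big(\sum_m|y_m|^2\Big)^{1/2}\Big\|_p^2,\qquad 1\le p\le2 .
\end{equation}
Finally, if $\deg f\le d$, then
\begin{equation}\label{markov}
|\nabla f|_1\le2d^2\|f\|_\infty\quad\text{on }[-1,1]^N
\end{equation}
(compare \cite{FHKL}). Indeed, at a vertex $x$, multiply by $s\in[-1,1]$ the coordinates for which $x_i\partial_if(x)$ has a given sign, and apply Markov's inequality at $s=1$. The bound extends to the solid cube because $|\nabla f|_1$ is separately convex.

\section{Descent through the levels}\label{descent}

This section compares the coefficients of a function with those of its random restrictions at lower levels.

\subsection{Two inequalities of Blei type}
The following variants of Blei's inequality \cite{Blei} are consequences of Han's entropy inequalities \cite{Han}.

\begin{lemma}\label{blei}
Let $a=(a_T)$ be a finite real family indexed by sets of size $k$, and let $0\le\theta\le1$.
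\begin{enumerate}
\item[(i)] For $1\le j\le k$,
\[
\|a\|_{p(k,\theta)}\le\Big(\frac{j!^{1/j}}{k!^{1/k}}\Big)^{\theta/2}\binom kj^{-1/2}
\Big\|\Big(\Big(\sum_{T\supset S}a_T^2\Big)^{1/2}\Big)_{|S|=j}\Big\|_{p(j,\theta)} .
\]
The first factor on the right is at most $1$.
\item[(ii)] Let $I_1,\dots,I_L$ partition $[N]$, where $L\ge2$. Suppose that $|T\setminus I_b|=j_b\ge1$ for all $b$ whenever $a_T\ne0$. Let $X_b$ be the mixed norm of $a$ which is $\ell_2$ in $T\cap I_b$ and then $\ell_{p(j_b,\theta)}$ in $T\setminus I_b$. Then
\[
\|a\|_{p(k,\theta)}^2\le\sum_{b=1}^L\frac{j_b}{(L-1)k}\,X_b^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Ent$ denote Shannon entropy. For a nonnegative family $y$ and a random index $\alpha$, Jensen's inequality gives $\log\|y\|_p\ge\E\log y_\alpha+\Ent(\alpha)/p$. Equality holds when the law of $\alpha$ is proportional to $y^p$. Two applications give, for a random pair $(\alpha,\beta)$,
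\begin{equation}\label{gibbs}
\log\|y\|_{\ell_{p(j,\theta)}(\alpha;\,\ell_2(\beta))}\ge\E\log y_{\alpha\beta}+\tfrac12\Ent(\alpha,\beta)+\tfrac\theta{2j}\Ent(\alpha).
\end{equation}
Assume $a\ne0$ and give $T$ the law proportional to $|a_T|^{p(k,\theta)}$. Then
\[
\log\|a\|_{p(k,\theta)}=\E\log|a_T|+\tfrac12\Ent(T)+\tfrac\theta{2k}\Ent(T).
\]

For (i), list $T$ in uniformly random order and let $S$ be the set of its first $j$ elements. The list is exchangeable, so $(\Ent(S)+\log j!)/j\ge(\Ent(T)+\log k!)/k$. Moreover $\Ent(S,T)=\Ent(T)+\log\binom kj$. Now apply \eqref{gibbs} to the pair $(S,T)$.

For (ii), the weights $w_b=j_b/((L-1)k)$ have sum $1$, and Han's inequality gives $\sum_b\Ent(T\setminus I_b)\ge(L-1)\Ent(T)$. Hence \eqref{gibbs} yields $\|a\|_{p(k,\theta)}\le\prod_bX_b^{w_b}$. The arithmetic--geometric mean inequality finishes the proof.
\end{proof}

\subsection{Random restrictions}
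Suppose that $I$ is the set of free variables and that $S\subset I$. The coefficient of the restriction at $S$, as a function of the assigned signs $x$, is
\[
g_S(x)=\sum_{U\subset I^c}\widehat f(S\cup U)\chi_U(x).
\]
By \eqref{hyper} and Jensen's inequality, for $1<p\le2$ and $m\ge0$,
\begin{equation}\label{section}
\Big\|\Big(\Big(\sum_{U\subset I^c,\,|U|\le m}\widehat f(S\cup U)^2\Big)^{1/2}\Big)_{S\subset I,\,|S|=j}\Big\|_p^2
\le(p-1)^{-m}\,\E_x\big\|(g_S(x))_{S\subset I,\,|S|=j}\big\|_p^2 .
\end{equation}
We first go down by one level. Put $r_S=(\sum_{l\notin S}\widehat f(S\cup\{l\})^2)^{1/2}$.

\begin{lemma}\label{onelevel}
Let $k\ge2$ and $p=p(k-1,\theta)>1$. Then
\[
A_k^\theta(f)\le\big\|(r_S)_{|S|=k-1}\big\|_p\le\frac{ek}{\sqrt{p-1}}\Big(\E\,A_{k-1}^\theta\big(f^{(1-1/k)}\big)^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
The first inequality follows from Lemma~\ref{blei}(i). Let $I$ have density $1-1/k$. Since $y^{p/2}\ge r_S^{p-2}y$ for $0\le y\le r_S^2$,
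\[
\E_I\Big[\mathbf 1_{S\subset I}\Big(\sum_{l\notin I}\widehat f(S\cup\{l\})^2\Big)^{p/2}\Big]\ge\frac1k\Big(1-\frac1k\Big)^{k-1}r_S^p\ge\frac{r_S^p}{ek}.
\]
Sum over $S$, and use \eqref{section} with $m=1$ and Jensen's inequality.
\end{proof}

At high levels we need a step whose cost is known up to a summable error.

\begin{lemma}\label{step}
Let $L\ge3$ be an integer, $\lambda=1-1/L$ and $L^6\le u\le v$. Put $u'=(\lambda-L^{-2})u$ and $v'=(\lambda+L^{-2})v$. Then, for $0\le\theta\le1$,
\[
W^\theta_{u,v}(f)^2\le e^{C/L^2}\lambda^{-2}\,\E\,W^\theta_{u',v'}\big(f^{(\lambda)}\big)^2 .
\]
\end{lemma}

\begin{proof}
Assign the variables independently and uniformly to blocks $I_1,\dots,I_L$. The pattern of a set $T$ is $\mathbf m=(|T\cap I_b|)_b$. Call a pattern of total size $k$ balanced if $|m_b-k/L|\le k/L^2$ for all $b$. Let $a^{\mathbf m}$ be the family of Fourier coefficients with pattern $\mathbf m$.

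Fix $k\in[u,v]$ and $p=p(k,\theta)$. By Chebyshev's inequality, a given set of size $k$ has a balanced pattern with probability at least $1-L^4/k\ge1-L^{-2}$. Hence
\[
(1-L^{-2})A_k^\theta(f)^p\le\E\sum_{\mathbf m}\|a^{\mathbf m}\|_p^p,
\]
where the sum runs over the balanced patterns of size $k$. There are at most $(k+1)^L$ of them, and $(k+1)^{L/k}\le e^{1/L^2}$. The inequalities of H\"older and Jensen, followed by Lemma~\ref{blei}(ii), give
\begin{equation}\label{patterns}
A_k^\theta(f)^2\le e^{C/L^2}\,\E\sum_{\mathbf m}\|a^{\mathbf m}\|_p^2
\le e^{C/L^2}\,\frac1L\sum_{b=1}^L\E\sum_{\mathbf m}X_b(\mathbf m)^2 .
\end{equation}

Now sum over $k$. Fix $b$ and collect the terms with a given value of $j=k-m_b$. This value lies in $[u',v']$, and $m_b\le m:=j(1/L+C/L^2)$. The collected terms involve disjoint families of coefficients. By \eqref{mink}, their sum is at most the left-hand side of \eqref{section} with $I=I_b^c$ and $p=p(j,\theta)$. Since $j\ge5L^6/9$,
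\[
(p(j,\theta)-1)^{-m}\le\Big(\frac{j+1}{j-1}\Big)^m\le e^{2/L+C/L^2}\le e^{C/L^2}\lambda^{-2}.
\]
Each $I_b^c$ is a random set of density $\lambda$, so the lemma follows from \eqref{patterns}.
\end{proof}

We iterate this step. Given $3^6\le u\le v$, start with $(u_0,v_0,t_0)=(u,v,1)$. As long as $u_n\ge3^6$, put $L_n=\lfloor u_n^{1/6}\rfloor$, $\lambda_n=1-1/L_n$ and
\[
u_{n+1}=(\lambda_n-L_n^{-2})u_n,\qquad v_{n+1}=(\lambda_n+L_n^{-2})v_n,\qquad t_{n+1}=\lambda_nt_n.
\]
Let $n_*$ be the first index with $u_n<3^6$. Since $(1-1/L)(L+1)<L$, no value of $L_n$ occurs more than six times. Therefore $\sum_nL_n^{-2}\le C$, and
\begin{equation}\label{scales}
u_n\asymp t_nu,\qquad v_n\asymp t_nv,\qquad u_{n+1}\ge\tfrac59u_n,\qquad 400\le u_{n_*}<3^6 .
\end{equation}
Lemma~\ref{step} shows that
\begin{equation}\label{chain}
\mathcal W_n^\theta:=t_n^{-1}\Big(\E\,W^\theta_{u_n,v_n}\big(f^{(t_n)}\big)^2\Big)^{1/2}
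\quad\text{satisfies}\quad
\mathcal W_n^\theta\le e^{C/L_n^2}\,\mathcal W_{n+1}^\theta .
\end{equation}

Two rough bounds will be used to discard error terms.

\begin{corollary}\label{rough}
Let $f$ be admissible.
\begin{enumerate}
\item[(i)] If $v\ge1$ and $b_i^2=\sum_{T\ni i,\,|T|\le v}\widehat f(T)^2$, then $\sum_ib_i\le18\,d^{\,v+1}$.
\item[(ii)] There is a universal $C_0\ge1$ such that $A_k^1(f)\le d^{C_0}$ for all $k\ge1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $p=1+1/d$. Interpolating between $L_1$ and $L_2$ gives $\|\partial_if\|_p\le9\|\partial_if\|_1$. By \eqref{hyper}, $b_i\le9d^{(v-1)/2}\|\partial_if\|_1$, and (i) follows from \eqref{markov}.

By (i) and Lemma~\ref{blei}(i) with $j=1$, we have $A_k^1(f)\le18d^{k+1}$. This proves (ii) for bounded $k$. For $3^6\le k\le d$, apply \eqref{chain} with $u=v=k$. Then $t_{n_*}^{-1}\le Cd$ and $v_{n_*}\le C$, so the bounded case applies to the restrictions.
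\end{proof}

\section{Small coefficients and the Boolean inequality}\label{small}

The goal of this section is the following estimate for the top levels.

\begin{theorem}\label{boolean}
For every $0<\varepsilon<1$ there is a constant $C_\varepsilon$ such that every admissible $f$ satisfies
\[
W^1_{\varepsilon d,\,d}(f)\le C_\varepsilon\,d\log^3d .
\]
\end{theorem}

The proof uses three further estimates. The first concerns the gradient, the second is a reverse H\"older inequality, and the third allows us to lower $\theta$ during the descent.

\subsection{A gradient estimate}
That a bounded function of low degree has a small commutator with the Laplacian is the idea behind the bound on spectral sensitivity in \cite{ABKRT}. We test the commutator on oscillating functions of $f$.

\begin{lemma}\label{gradient}
Let $f$ be admissible, $1<p\le4/3$ and $0<t\le1$. Then
\[
\Big(\E\,\big\||\nabla f^{(t)}|_p\big\|_2^2\Big)^{1/2}\le C\Big(\frac{1+td}{p-1}\Big)^{1/p}.
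\]
\end{lemma}

\begin{proof}
Define $\Delta$ by $\Delta\chi_S=|S|\chi_S$, and let $M$ be multiplication by $f$ on complex $L_2$. In the Walsh basis, $e^{\mathrm is\Delta}Me^{-\mathrm is\Delta}$ has entries $e^{\mathrm is(|S|-|T|)}\widehat f(S\triangle T)$. It is thus a trigonometric polynomial in $s$ of degree at most $d$, with operator norm at most $1$. Bernstein's inequality gives $\|\Delta M-M\Delta\|\le d$.

Let $x^i$ be $x$ with its $i$-th sign changed, and put $\delta_i(x)=(f(x)-f(x^i))/2$. Then $|\delta_i|=|\partial_if|\le1$ and
\[
(\Delta M-M\Delta)\varphi(x)=\sum_i\delta_i(x)\varphi(x^i).
\]
Take $\varphi=e^{-\mathrm imf/2}$, divide by $\varphi(x)$ and take imaginary parts. This gives
\[
\Big\|\sum_i\delta_i\sin(m\delta_i)\Big\|_2\le d,\qquad m>0.
\]
For $m\le1$ the bound improves to $2md$, because $0\le\delta_i\sin(m\delta_i)\le2m\,\delta_i\sin\delta_i$. Next,
\[
\int_0^\infty\delta\sin(m\delta)\,m^{-p}\,dm=c_p|\delta|^p,\qquad
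c_p=p\int_0^\infty\frac{1-\cos s}{s^{p+1}}\,ds\ge\frac1C .
\]
Integration in $m$ therefore yields $\|\sum_i|\delta_i|^p\|_2\le Cd/(p-1)$.

If $I$ is a random set of density $t$, then
\[
\E\Big(\sum_{i\in I}|\delta_i|^p\Big)^2\le t^2\Big\|\sum_i|\delta_i|^p\Big\|_2^2+t\sum_i\|\delta_i\|_2^2\le\Big(\frac{Ctd}{p-1}\Big)^2+td .
\]
Jensen's inequality completes the proof.
\end{proof}

\subsection{A reverse H\"older inequality}
Hypercontractivity compares the $L_1$- and $L_2$-norms at a cost that is exponential in the degree. The next lemma removes this cost against test polynomials with very small influences.

We use Eldan's stochastic localization \cite{El}, with one direction left unobserved at each time as in \cite{EKZ}. The reduction of such inequalities for analytic functions to pieces of low dimension is in the spirit of \cite{NSV}.

\begin{lemma}\label{reverse}
There is a universal $K_1$ with the following property. Let $g$ be admissible, $1\le k\le d$ and $0<\tau\le d^{-K_1k}$. Suppose that $\deg h\le k$, $\|h\|_2\le1$ and $\|\partial_ih\|_2^2\le\tau$ for all $i$. Then
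\[
|\E[gh]|\le C\big(\|g\|_1+\tau^{10}\big).
\]
\end{lemma}

\begin{proof}
Fix $D=44$ and $\kappa=\tau^{1/4}$, and let $\gamma$ be a standard Gaussian vector in $\R^N$.

\emph{Step 1: passage to Gaussian space.}
Let $\sigma(y)=\tanh(dy)$, applied coordinatewise, and put $\varrho=\E\sigma(\gamma_1)^2$. Then $\varrho\ge1-0.8/d$, so $\varrho^{-d}\le3$. Define
\[
G(y)=g(\sigma(y)),\qquad H(y)=\sum_S\varrho^{-|S|}\widehat h(S)\chi_S(\sigma(y)).
\]
Both functions have bounded derivatives of all orders, and $\E[G(\gamma)H(\gamma)]=\E[gh]$.

Given $\gamma$, choose independent signs with means $\sigma(\gamma_i)$. Unconditionally these signs are uniform. Hence $\|\varphi(\sigma(\gamma))\|_r\le\|\varphi\|_r$ for every multi-affine $\varphi$ and $r\ge1$. With hypercontractivity and $|\sigma'|\le d$, this gives the following bounds for the Gaussian measure:
\begin{equation}\label{moments}
\|G\|_1\le\|g\|_1,\qquad\|H\|_2\le3,\qquad\|\partial_i(H^2)\|_{2D}\le18\,d\,(4D)^k\|\partial_ih\|_2 .
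\end{equation}

\emph{Step 2: localization.}
For $y\in\R^N$ and a positive semidefinite matrix $\Sigma$, put
\[
\Phi(y,\Sigma)=\E_\gamma H^2(y+\Sigma^{1/2}\gamma),\qquad
a=\nabla_y\Phi,\qquad P=\mathrm{Id}-\frac{aa^{\mathsf T}}{|a|^2+\kappa^2}.
\]
The matrix $P$ is a Lipschitz function of $(y,\Sigma)$, and $0\preceq P\preceq\mathrm{Id}$. Extend it to all symmetric $\Sigma$ by composing with the projection onto the positive cone. Let $B$ be a Brownian motion independent of $\gamma$, and solve
\[
dY_s=P\,dB_s,\qquad d\Sigma_s=-P^2\,ds,\qquad Y_0=0,\quad\Sigma_0=\mathrm{Id},\qquad0\le s\le1,
\]
where $P=P(Y_s,\Sigma_s)$. Note that $\Sigma_s\succeq(1-s)\mathrm{Id}$.

Let $F$ be bounded with bounded derivatives of all orders. By It\^o's formula, $\E_\gamma F(Y_s+\Sigma_s^{1/2}\gamma)$ is a martingale, because the two second-order terms cancel. In particular, if $Z=\Sigma_1^{1/2}\gamma$, then $X=Y_1+Z$ is a standard Gaussian vector.

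The martingale $M_s=\Phi(Y_s,\Sigma_s)$ satisfies $dM_s=(Pa)\cdot dB_s$, and
\[
|Pa|=\frac{\kappa^2|a|}{|a|^2+\kappa^2}\le\kappa .
\]
By the Burkholder--Davis--Gundy inequality,
\begin{equation}\label{mass}
M_0\le9,\qquad\E|M_1-M_0|^{40}\le C\kappa^{40}=C\tau^{10}.
\end{equation}

\emph{Step 3: the vector $Z$ is small.}
Since $\Sigma_1=\int_0^1(\mathrm{Id}-P^2)\,ds$, we have $(\Sigma_1)_{ii}\le2\kappa^{-2}\int_0^1a_i^2\,ds$. At time $s$, the coordinate $a_i$ is a conditional expectation of $\partial_i(H^2)(X)$. Therefore
\[
\E Z_i^{2D}\le C\,\E(\Sigma_1)_{ii}^D\le C\kappa^{-2D}\|\partial_i(H^2)\|_{2D}^{2D}.
\]
Now use \eqref{moments} and $\sum_i\|\partial_ih\|_2^{2D}\le k\tau^{D-1}$. As $D/2-1=21$, we get
\begin{equation}\label{Z}
\E\|Z\|_\infty^{2D}\le Ck\,d^{2D}(4D)^{2kD}\,\tau^{21}.
\end{equation}

\emph{Step 4: Taylor expansion.}
Write $G(Y_1+Z)=Q(Z)+R$, where $Q$ is the Taylor polynomial of $G$ at $Y_1$ of degree $D-1$. By iterating \eqref{markov}, the $j$-th derivative of $g$ has norm at most $(2d^2)^j$ as a multilinear form on $\ell_\infty^N$, at every point of $[-1,1]^N$. Also $|\sigma^{(j)}|\le Cd^j$ for $j\le D$. The chain rule gives $|R|\le C(d^3\|Z\|_\infty)^D$. By \eqref{Z}, we obtain $\E R^2\le C\tau^{20}$ if $K_1$ is large enough.

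Conditionally on $B$, the variable $Q(Z)$ is a polynomial in $\gamma$ of degree less than $D$. Its conditional $L_1$- and $L_2$-norms are thus comparable. Consequently $V=(\E_\gamma G(X)^2)^{1/2}$ satisfies
\[
V\le C\,\E_\gamma|G(X)|+C(\E_\gamma R^2)^{1/2},\qquad\text{and so}\qquad\E V\le C(\|g\|_1+\tau^{10}).
\]
Finally, $V\le1$ and $\sqrt{M_1}\le4(1+|M_1-M_0|^{40})$. By the Cauchy--Schwarz inequality in $\gamma$ and \eqref{mass},
\[
|\E[gh]|\le\E\big[V\sqrt{M_1}\big]\le4\,\E V+4\,\E|M_1-M_0|^{40}\le C(\|g\|_1+\tau^{10}).\qedhere
\]
\end{proof}

\subsection{Changing the exponent}
We now bound the very small coefficients directly by the gradient, without passing through the intermediate levels.

\begin{proposition}\label{peel}
There is a universal $K$ with the following property. Let $f$ be admissible, $3\le u\le v\le d$ and $\eta=d^{-Kv}$. Let $f^\flat$ be the sum of the terms of $f$ with $|\widehat f(T)|\le\eta^{|T|}$. For $0\le\theta\le1$ and $p=p(1,\theta)$,
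\begin{equation}\label{flat}
W^\theta_{u,v}(f^\flat)\le Cu^{-1/p}\big\||\nabla f|_p\big\|_2+C .
\end{equation}
Consequently, for $0\le\theta'\le\theta$,
\begin{equation}\label{change}
W^\theta_{u,v}(f)\le d^{Kv(\theta-\theta')}\,W^{\theta'}_{u,v}(f)+Cu^{-1/p}\big\||\nabla f|_p\big\|_2+C .
\end{equation}
\end{proposition}

\begin{proof}
By Parseval's identity, $f-f^\flat$ has at most $\eta^{-2k}$ terms at level $k$. H\"older's inequality gives $A_k^\theta(f-f^\flat)\le\eta^{-(\theta-\theta')}A_k^{\theta'}(f)$. Thus \eqref{change} follows from \eqref{flat}.

Write $a_T=\widehat f(T)$ and $\tau_T=|a_T|^{1/|T|}$. We consider only sets with $u\le|T|\le v$ and $0<\tau_T\le\eta$. Let $r_S$ and $b_i$ be as in Lemma~\ref{onelevel} and Corollary~\ref{rough}, formed with all the coefficients of $f$. Call $T$ \emph{good} if
\begin{equation}\label{good}
a_T^2\le\tau_T\,r_{T\setminus\{i\}}^2\quad\text{and}\quad\tau_T^3\le b_i\qquad\text{for all }i\in T.
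\end{equation}

\emph{Step 1: sets that are not good.}
Fix a level $k$, and note that $|a_T|^{p_k}=a_T^2\,\tau_T^{-2k/(k+1)}$.

Suppose that the first condition fails at $i$, and put $S=T\setminus\{i\}$. Then $r_S^2<\tau_T^{2k-1}$. Since $k\ge3$,
\[
\frac{2k-1}k-\frac{2k}{k+1}=\frac{k-1}{k(k+1)}\ge\frac1{2k}.
\]
It follows that $|a_T|^{p_k}\le a_T^2\,r_S^{-2/k}\eta^{1/(2k)}$. Recall that $2-2/k=p_{k-1}$. By Lemma~\ref{onelevel} and Corollary~\ref{rough}(ii), the sum of $|a_T|^{p_k}$ over these sets is at most
\[
\eta^{1/(2k)}\sum_{|S|=k-1}r_S^{p_{k-1}}\le C\,d^{-K/2}d^{2C_0+2}.
\]

If the second condition fails at $i$, then $|a_T|^{p_k}\le a_T^2\tau_T^{-2}\le\eta\,a_T^2/b_i$. By Corollary~\ref{rough}(i), the sum over these sets is at most $\eta\sum_ib_i\le18\,\eta\,d^{v+1}$.

For large $K$ the two sums together are at most $d^{-2}$. Since $p(k,\theta)\ge p_k$, the sets that are not good contribute at most $1$ to $W^\theta_{u,v}(f^\flat)$.

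\emph{Step 2: good sets through a given variable.}
Put
\[
\beta_i^2=\sum_{T\ni i,\ T\text{ good}}a_T^2,\qquad\omega_i=\min\{\eta,b_i^{1/3}\}.
\]
We claim that
\begin{equation}\label{beta}
\beta_i\le C\big(\|\partial_if\|_1+\omega_i^{1/4}b_i\big).
\end{equation}
We may assume that $\beta_i>\omega_i^{1/4}b_i$. Let
\[
h=\beta_i^{-1}\sum_{T\ni i,\ T\text{ good}}a_T\,\chi_{T\setminus\{i\}}.
\]
Then $\|h\|_2=1$, $\partial_ih=0$ and $\E[h\,\partial_if]=\beta_i$. Every good $T$ containing $i$ has $\tau_T\le\omega_i$. Hence, for $l\ne i$, condition \eqref{good} gives
\[
\|\partial_lh\|_2^2\le\frac{\omega_i}{\beta_i^2}\sum_{S\ni i,\ |S|\le v-1}r_S^2\le\frac{v\,\omega_ib_i^2}{\beta_i^2}\le v\,\omega_i^{1/2}\le\omega_i^{1/3}.
\]
If $K$ is large, Lemma~\ref{reverse} applies with $g=\partial_if$, $k=\lfloor v\rfloor$ and $\tau=\omega_i^{1/3}$. Since $\tau^{10}\le\omega_i^{1/4}\omega_i^3\le\omega_i^{1/4}b_i$, it gives \eqref{beta}.

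\emph{Step 3: summation.}
Apply Lemma~\ref{blei}(i) with $j=1$ to the good sets of each level $k$. The constant is $k!^{-\theta/(2k)}k^{-1/2}\le\sqrt e\,k^{-1/p}$. By \eqref{mink}, the good sets contribute at most $\sqrt e\,u^{-1/p}\|(\beta_i)_i\|_p$ to $W^\theta_{u,v}(f^\flat)$. Finally, by \eqref{beta}, Minkowski's inequality and Corollary~\ref{rough}(i),
\[
\|(\beta_i)_i\|_p\le C\,\E|\nabla f|_p+C\eta^{1/4}\sum_ib_i\le C\big\||\nabla f|_p\big\|_2+C.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{boolean}}
In this proof the constants may depend on $\varepsilon$. By Corollary~\ref{rough}(ii), we may assume that $\varepsilon d\ge3^6$. Use the sequence of Section~\ref{descent} with $u=\varepsilon d$ and $v=d$. By \eqref{scales}, $u_n\asymp v_n\asymp t_nd$. We must bound $\mathcal W_0^1$.

Let $n_0=0$. Given $n_m<n_*$, let $n_{m+1}$ be the first index with $u_n\le u_{n_m}/2$, or $n_*$ if there is none. This gives $0=n_0<\dots<n_J=n_*$, with $J\le C\log d$ and $u_{n_{m+1}}\ge u_{n_m}/4$. Put
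\[
\theta_{-1}=1,\qquad\theta_m=1-\frac1{u_{n_m}\log^2d}\quad(0\le m\le J).
\]
These numbers decrease and are at least $1/2$. We claim that
\begin{equation}\label{peeling}
\mathcal W_{n_m}^{\theta_{m-1}}\le e^{C/\log d}\,\mathcal W_{n_m}^{\theta_m}+Cd\log^2d,\qquad0\le m\le J.
\end{equation}
To see this, write $n=n_m$, apply \eqref{change} to $f^{(t_n)}$, and take the $L_2$-norm over the restriction. The multiplicative factor is
\[
d^{Kv_n(\theta_{m-1}-\theta_m)}\le\exp\Big(\frac{Kv_n}{u_n\log d}\Big)\le e^{C/\log d}.
\]
For $m=0$, the additive term is at most $Cd$, by \eqref{markov}. For $m\ge1$, the exponent $p=p(1,\theta_{m-1})$ satisfies $p\le4/3$ and $(p-1)^{-1}\le Cu_n\log^2d$. By Lemma~\ref{gradient}, the additive term is then at most
\[
Ct_n^{-1}\bigg[\Big(\frac{1+t_nd}{u_n(p-1)}\Big)^{1/p}+1\bigg]\le Ct_n^{-1}u_n\log^2d\le Cd\log^2d .
\]
This proves \eqref{peeling}.

Between $n_m$ and $n_{m+1}$ we use \eqref{chain} with $\theta=\theta_m$. The product of all the factors in \eqref{chain} and \eqref{peeling} is bounded. Hence
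\[
\mathcal W_0^1\le C\,\mathcal W_{n_*}^{\theta_J}+Cd\log^3d .
\]

Only bounded levels $k$ occur in $\mathcal W_{n_*}^{\theta_J}$, and $t_{n_*}\asymp1/d$. For each such level, apply Lemma~\ref{onelevel} repeatedly until level $1$ is reached, at density $t_{n_*}/k$. Each step costs a constant, except the last. The last costs $C(p-1)^{-1/2}$, where $p=p(1,\theta_J)$ and $(p-1)^{-1}\le C\log^2d$. For every $g$ we have $A_1^{\theta_J}(g)\le\E|\nabla g|_p$. Lemma~\ref{gradient} therefore gives
\[
\mathcal W_{n_*}^{\theta_J}\le Cd\,(p-1)^{-3/2}\le Cd\log^3d .
\]
This completes the proof.\qed

\section{Transfer to the Hamming scheme and learning applications}\label{hamming}

The hypercontractive constants of $C_q$ deteriorate as $q$ grows, and this is the source of the power $\beta_q$ in \cite{BNPR}. We avoid them by restricting each coordinate to two random letters.

\subsection{Hoeffding components}
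We use Bourgain's randomization theorem \cite{Bo} in the form given in \cite[Section~10.4]{OD}. It states that there is a universal $c>0$ such that, for every real function $G$ on a power of a finite probability space,
\[
\Big\|\sum_Uc^{|U|}\chi_U(\epsilon)G_U\Big\|_{4/3}\le\|G\|_{4/3}.
\]
Here $\epsilon$ is a uniform vector of signs, and the left-hand norm is taken in both variables. Applying \eqref{hyper} in $\epsilon$, we see that the operator $G\mapsto(G_U)_{|U|\le d}$ has norm at most $C^d$ from $L_{4/3}$ to $L_{4/3}(\ell_2)$. It is a contraction from $L_2$ to $L_2(\ell_2)$. For $d\ge8$, interpolation gives
\begin{equation}\label{square}
\Big\|\Big(\sum_{|U|\le d}G_U^2\Big)^{1/2}\Big\|_s\le C\|G\|_s,\qquad p_{d/4}\le s\le2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{hoeffding}]
We may assume that $f$ is real, $\|f\|_\infty\le1$, and omit the term $T=\emptyset$. For $z\in\Omega^N$ put $X(z)=\|(f_T(z))_{T\neq\emptyset}\|_{p_d}$.

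\emph{Step 1: a pointwise bound.}
The polynomial $F(\xi)=\sum_T\chi_T(\xi)f_T(z)$ is bounded by $1$ on $[0,1]^N$, where it is an average of values of $f$. For $\xi\in[-1,1]^N$ and $|s|\le1$, the point with coordinates $\frac12+\frac s3(\xi_i-\frac12)$ lies in $[0,1]^N$. Chebyshev's extremal inequality at $s=3$ gives $|F(\xi)|\le6^d$. By Corollary~\ref{rough}(ii), or by \eqref{markov} if $d=1$,
\begin{equation}\label{Xinfty}
\|X\|_\infty\le C^d .
\end{equation}
This settles bounded $d$, so let $d\ge8$.

\emph{Step 2: two random letters.}
For $1\le j\le d$ put $s_j=p_{\max\{j,d/4\}}$. Every admissible $g$ satisfies
\begin{equation}\label{alllevels}
\sum_{j=1}^d\big\|(\widehat g(S))_{|S|=j}\big\|_{s_j}^2\le Cd^2\log^6d .
\end{equation}
For the levels $j\ge d/(8C_0)$ this follows from Theorem~\ref{boolean}. For smaller $j$, H\"older's inequality and Parseval's identity bound the $j$-th term by $A_j^1(g)^{8j/d}$, which is at most $d$ by Corollary~\ref{rough}(ii).

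Let $x,y\in\Omega^N$ be independent. For $\epsilon\in\{-1,1\}^N$, let $z^\epsilon_i=x_i$ if $\epsilon_i=1$, and $z^\epsilon_i=y_i$ otherwise. The function $g_{x,y}(\epsilon)=f(z^\epsilon)$ is admissible, and
\[
\widehat g_{x,y}(S)=\sum_{T\supset S}2^{-|T|}\sum_{\epsilon\in\{-1,1\}^T}\chi_S(\epsilon)f_T(z^\epsilon).
\]
As functions on $\Omega^{2N}$, the terms on the right are distinct Hoeffding components of order at most $d$. The sum of their squares is $\E_\epsilon V_S(z^\epsilon)^2$, where
\[
V_S=\Big(\sum_{T\supset S}2^{-|T|}f_T^2\Big)^{1/2}.
\]
Each $z^\epsilon$ has the same law as $x$. By Jensen's inequality and \eqref{square},
\[
\|V_S\|_{s_j}\le C\,\|\widehat g_{x,y}(S)\|_{L_{s_j}(\Omega^{2N})}.
\]
Put $Y_j(z)=\|(V_S(z))_{|S|=j}\|_{s_j}$. Summing over $S$ and using \eqref{alllevels}, we obtain
\begin{equation}\label{Y}
\sum_{j=1}^d\|Y_j\|_{s_j}^2\le Cd^2\log^6d .
\end{equation}

\emph{Step 3: recovering $X$.}
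Fix $z$ and put $X_k=\|(f_T(z))_{|T|=k}\|_{p_d}$. If $k/4\le j\le k\le d$, then $p(j,k/d)\ge s_j$. Lemma~\ref{blei}(i) with $\theta=k/d$ gives
\[
2^{-k}\binom kjX_k^2\le\Big\|\Big(\Big(2^{-k}\sum_{T\supset S,\,|T|=k}f_T(z)^2\Big)^{1/2}\Big)_{|S|=j}\Big\|_{s_j}^2 .
\]
Sum over $j$ and $k$. Since $\sum_{j\ge k/4}2^{-k}\binom kj\ge\frac12$, inequality \eqref{mink} yields
\[
X^2\le d^{1/d}\sum_kX_k^2\le4\sum_jY_j^2 .
\]
Let $s=p_{d/4}$, so that $s\le s_j$ for all $j$. By H\"older's inequality and \eqref{Y},
\[
\|X\|_s\le2\Big(\sum_j\|Y_j\|_s^s\Big)^{1/s}\le2d^{2/d}\Big(\sum_j\|Y_j\|_{s_j}^2\Big)^{1/2}\le Cd\log^3d .
\]
Finally, $1-s/2\le4/d$. Hence \eqref{Xinfty} gives
\[
\|X\|_2\le\|X\|_s^{s/2}\|X\|_\infty^{1-s/2}\le Cd\log^3d.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Let $f\in\mathcal B_{\le d}(C_q^N)$ and $|T|\le d$. The component $f_T$ has at most $q^d$ Fourier coefficients, and it is a function on at most $q^d$ equally likely points. Since $1/p_d-1/2=1/(2d)$,
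\[
\|\widehat{f_T}\|_{p_d}\le\sqrt q\,\|f_T\|_2\le q\,\|f_T\|_{p_d}.
\]
Sum the $p_d$-th powers over $T$ and apply Theorem~\ref{hoeffding}. This proves the upper bound.

For the lower bound we use a $q$-ary address function; compare \cite{ADEP} for $q=2$. Define $\psi$ on $C_q$ by $\psi(e^{2\pi\mathrm ik/q})=e^{\pi\mathrm ik(k+q)/q}$. Its autocorrelations vanish at all nontrivial shifts, so all its Fourier coefficients have modulus $q^{-1/2}$. Take variables $x\in C_q^{d-1}$ and $y_a\in C_q$ for $a\in C_q^{d-1}$, and put
\[
f(x,y)=\sum_a\mathbf 1_{\{x=a\}}\,\psi(y_a).
\]
Then $|f|=1$ and $f$ has order at most $d$. The characters that involve some $y_a$ provide $q^{2d-2}(q-1)$ coefficients of modulus $q^{1/2-d}$. Hence
\[
\|\widehat f\|_{p_d}\ge(1-1/q)^{1/p_d}\,q^{1-\frac1{2d}}\ge\tfrac12\,q^{1-\frac1{2d}}.
\]
This completes the proof.\qed

\begin{remark}\label{open}
The two bounds in Theorem~\ref{main} differ by a factor of order $q^{1/(2d)}d\log^3(2d)$, whose first term is bounded when $d\ge\log q$. The factor $d$ is the accumulated cost of hypercontractivity in Lemma~\ref{step}, and we have not been able to remove it.

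For very small coefficients of multilinear forms it does disappear. Let $d\ge3$ and let $f$ be a real $d$-linear form in disjoint blocks of variables, with $\|f\|_\infty\le1$. Then $|\nabla f|_1\le d$. By \eqref{flat} with $u=v=d$ and $\theta=1$, the coefficients of modulus at most $d^{-Kd^2}$ have $\ell_{p_d}$-norm bounded by a universal constant.
\end{remark}

\subsection{Learning low-level functions}
The learning theorem in \cite[Section~2.4]{DGMMM} follows the method of Eskenazis and Ivanisvili \cite{EI}. Its proof uses the Bohnenblust--Hille inequality only through a bound $\|\widehat f\|_{p_d}\le B$, and the resulting sample size is proportional to $B^{2d}$. Inserting Theorem~\ref{main} gives the following.

\begin{corollary}
Let $f\in\mathcal B_{\le d}(C_q^N)$ with $\|f\|_\infty\le1$, and let $0<\varepsilon,\delta<1$. From
\[
\big(Cq\,d\log^3(2d)\big)^{2d}\,\varepsilon^{-(d+1)}\log\frac{\dim\mathcal B_{\le d}(C_q^N)}{\delta}
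\]
independent uniform samples of $f$ one can construct a function $h$ such that $\|h-f\|_2^2\le\varepsilon$ with probability at least $1-\delta$.
\end{corollary}

The first factor is $(C\sqrt q\log q)^{2d^2}$ in \cite{DGMMM}. The estimate of \cite{BNPR} would give $d^{(2\beta_q+o(1))d}$ for fixed $q$, and we obtain $d^{(2+o(1))d}$.

\end{document}
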